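\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[A fixed point theorem for measurable operators]{A fixed point theorem for algebras of measurable operators and the derivation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a von Neumann algebra with a faithful normal finite trace and let $S(\cM)$ be its Murray--von Neumann algebra. We prove that, for every nonempty subset of $S(\cM)$ which is bounded in measure, the affine isometries preserving this set have a common fixed point. We also prove that every group of invertible elements which is bounded in measure is similar to a group of unitaries. No amenability or integrability is assumed. Both theorems extend to semifinite traces, and the singular values of the fixed point are controlled at all scales. It follows that a derivation from an arbitrary $C^*$-subalgebra of $\cM$ into $S(\cM)$ is spatial if and only if it is continuous. Finally, we solve the derivation problem for all $p$-convex quasi-Banach symmetric spaces of $\tau$-compact operators: all derivations from $C^*$-subalgebras into such a space are implemented in the space precisely when it has the Levi property.
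\end{abstract}

\maketitle

\section{Introduction}

A \emph{derivation} of a complex algebra $\cA$ with values in an $\cA$-bimodule $\mathcal B$ is a linear map $\delta:\cA\to\mathcal B$ with $\delta(xy)=\delta(x)y+x\delta(y)$. The basic examples are the \emph{spatial} derivations $\ad_\xi(x)=\xi x-x\xi$, where $\xi\in\mathcal B$. The derivation problem asks for which pairs $(\cA,\mathcal B)$ there are no others.

For bimodules of measurable operators the problem has developed in two directions. The first concerns the Murray--von Neumann algebra $S(\cM)$ of a finite von Neumann algebra $\cM$. Continuous derivations of $S(\cM)$ are inner \cite{BCS14}, while $S[0,1]$ has nonzero discontinuous derivations \cite{BCS06}. After partial results in \cite{KL,BKS20}, Ber, Kudaybergenov and Sukochev proved that in type II$_1$ all derivations of $S(\cM)$ are inner \cite{BKS22}. Derivations defined only on a subalgebra behave differently, as the non-spatial and non-extendable examples of \cite{BKS20} show. Likewise, continuous derivations from a II$_1$ factor $\cM$ into $S(\cM\bar\otimes\cM^{op})$ are spatial \cite{PV}, but free group factors admit discontinuous ones \cite{HKSY}.

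The second direction goes back to Johnson and Parrott \cite{JP}, Hoover \cite{Hoo}, and Kaftal and Weiss \cite{KW}. Here $\cA$ is a subalgebra of a semifinite von Neumann algebra and $\mathcal B$ is a symmetric space $E(\cM,\tau)$. For Banach spaces $E$, Huang and Sukochev showed that the Levi property is the exact condition under which all derivations from $C^*$-subalgebras are spatial \cite{HS}. Outside the Banach range, Gao, Huang, Xu and Zhu \cite{GHXZ} have recently treated Haagerup $L_p$-spaces, weak $L_p$-spaces and Lorentz spaces for $0<p<\infty$. That work is the closest to our applications.

A derivation defines an affine action of the unitary group of $\cA$, and it is spatial exactly when this action has a fixed point. In Banach spaces one can then use the theorem of Ryll-Nardzewski, or the theorem of Bader, Gelander and Monod for $L_1$ \cite{BGM}. These tools do not apply to $S(\cM)$. This space has no nonzero continuous functionals when $\cM$ is diffuse, and the convex hull of a bounded orbit may be unbounded. The purpose of this paper is to prove that the fixed point theorem nevertheless holds there.

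Let $\cM$ have a faithful normal finite trace. Our main result (Theorem~\ref{main}) states that \emph{for every nonempty set $B\subset S(\cM)$ which is bounded in measure, there is an element of $S(\cM)$ fixed by all maps
$$x\mapsto u\alpha(x)v+c$$
which send $B$ into itself}. Here $u,v$ are unitaries, $\alpha$ is a trace-preserving automorphism and $c\in S(\cM)$. The result comes from a multiplicative counterpart (Theorems~\ref{cone} and~\ref{unit}): \emph{every group of invertible elements of $S(\cM)$ which is bounded in measure is similar to a group of unitaries}. For groups bounded in the operator norm the latter is due to Vasilescu and Zsid\'o \cite{VZ} (see also \cite{BR}). For commutative $\cM$, the former is the theorem of Moore and Schmidt \cite{MS} that a cocycle bounded in measure is a coboundary.

We prove both theorems for semifinite traces, under a uniform $\tau$-compactness assumption. Moreover, the singular value function of the fixed point is dominated, up to absolute constants, by a quantile of the singular value functions of the elements of $B$. This yields results in both directions described above.
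\begin{itemize}
\item If the trace is finite, then a derivation from any $C^*$-subalgebra of $\cM$ into $S(\cM)$ is spatial if and only if it is continuous (Theorem~\ref{der0}). This is the endpoint $p=0$ of the derivation problem.
\item The characterization of \cite{HS} holds for all symmetric quasi-Banach spaces of $\tau$-compact operators which are $p$-convex for some $p>0$ (Theorem~\ref{derE}).
\end{itemize}
The theorem of Popa and Vaes \cite{PV} is another special case (Remark~\ref{remPV}). We do not know whether $p$-convexity can be omitted, and we do not treat the Haagerup spaces covered by \cite{GHXZ}.

The proof associates with a family of positive operators $h$ a \emph{centre} $k$, at which the average of $(\one+k^{1/2}h^{-1}k^{1/2})^{-1}$ equals $\frac12$. For matrices, equations of this kind define Maronna's estimators of scatter \cite{Mar} and are related to the barycentre of Douady and Earle \cite{DE}. The corresponding potential is the divergence studied in \cite{Sra}. In our setting this potential is in general infinite. We replace it by bounded non-convex truncations, and use a trace inequality to show that their almost minimizers converge in measure. Invariance is then obtained from a stationary mean, as is customary for random walks on groups. The passage from one scale to all scales is modelled on the proof of $K$-divisibility in \cite{Cw}.

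The paper is organized as follows. Section~\ref{sec2} fixes notation. The centre is constructed in Section~\ref{sec3}. Sections~\ref{sec4} and~\ref{sec5} contain the multiplicative and the additive fixed point theorems, and Section~\ref{sec6} is devoted to derivations.

\section{Preliminaries}\label{sec2}

Throughout, $\cM$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$. We refer to \cite{FK} for the facts on measurable operators recalled below.

\subsection{Measurable operators}

Let $S=S(\cM,\tau)$ be the $*$-algebra of $\tau$-measurable operators. It is a complete metrizable topological algebra in the measure topology. If $\tau(\one)<\infty$, then $S$ is the Murray--von Neumann algebra $S(\cM)$. For $x\in S$ put
$$d(\lambda;x)=\tau(\chi_{(\lambda,\infty)}(|x|)),\qquad \mu(t;x)=\inf\{\lambda\ge0:\ d(\lambda;x)\le t\}.$$
Thus $\mu(t;x)\le\lambda$ if and only if $d(\lambda;x)\le t$. We have
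\begin{equation}\label{dist}
d(\lambda+\lambda';x+y)\le d(\lambda;x)+d(\lambda';y),\qquad
d(\lambda\lambda';xy)\le d(\lambda;x)+d(\lambda';y).
\end{equation}
If $x_n\to x$ in measure, then $d(\lambda;x)\le\liminf_n d(\lambda;x_n)$. The operators with $d(\lambda;x)<\infty$ for all $\lambda>0$ are called \emph{$\tau$-compact}. They form a closed ideal $S_0$ of $S$. The \emph{rank} of $x$ is $d(0;x)$.

\begin{defn}
A set $B\subset S$ is \emph{bounded} (in measure) if $\sup_{x\in B}d(\lambda;x)\to0$ as $\lambda\to\infty$. It is \emph{tight} if, in addition, this supremum is finite for every $\lambda>0$.
\end{defn}

Equivalently, $B$ is tight if $\sup_{x\in B}\mu(t;x)$ is finite for all $t>0$ and tends to $0$ as $t\to\infty$. For a finite trace, tight and bounded mean the same. By \eqref{dist}, both classes are stable under sums and products, and the product of a bounded set with a tight set is tight.

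A \emph{mean} on a set $B$ is a state $\mm$ on $\ell_\infty(B)$. We write $\mm[F(b)]$ for its value at the function $b\mapsto F(b)$, and $\mm(X)$ for its value at the indicator of $X\subset B$.

\subsection{The positive cone}

Let $\cQ$ be the set of positive elements which are invertible in $S$, and put
$$\cP=\{k\in\cQ:\ k-\one\in S_0\}.$$
The set $\cQ$ is stable under adding positive elements, and inversion reverses the order on $\cQ$. If $z$ is invertible in $S$, then its polar part is unitary, so $zz^*$ and $z^*z$ are unitarily equivalent.

A \emph{congruence} is a map $\gamma(k)=a\alpha(k)a^*$, where $\alpha$ is a trace-preserving $*$-automorphism of $\cM$ (extended to $S$), and $a$ is invertible in $S$ with $aa^*\in\cP$. The congruences form a group of homeomorphisms of $\cP$.

For $k,h\in\cQ$ define
$$x(k,h)=k^{1/2}h^{-1}k^{1/2},\qquad r(k,h)=(\one+x(k,h))^{-1}.$$
Then $0\le r(k,h)\le\one$. Since $x(k^{-1},h^{-1})=x(k,h)^{-1}$, we have
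\begin{equation}\label{inv}
r(k^{-1},h^{-1})=\one-r(k,h).
\end{equation}
Let $\gamma$ be a congruence, and write $a\alpha(k)^{1/2}=\gamma(k)^{1/2}w$ with $w$ unitary. Then
\begin{equation}\label{equiv}
r(\gamma(k),\gamma(h))=w\,\alpha(r(k,h))\,w^*,
\end{equation}
and $w$ does not depend on $h$.

For a family $(h_b)_{b\in B}$ in $\cP$ put
$$D_b(\lambda)=\max\{d(\lambda;h_b),\,d(\lambda;h_b^{-1})\},\qquad D(\lambda)=\sup_{b\in B}D_b(\lambda).$$
We call $(h_b)$ a \emph{tight family} if $D(\lambda)<\infty$ for all $\lambda>1$ and $D(\lambda)\to0$ as $\lambda\to\infty$. This is the same as requiring the sets $\{h_b-\one\}$ and $\{h_b^{-1}-\one\}$ to be tight.

\section{The centre of a tight family of positive operators}\label{sec3}

In this section we fix a tight family $(h_b)_{b\in B}$ and a mean $\mm$ on $B$. For $k\in\cP$ we define the \emph{defect}
$$\Delta(k)=\sup_{e}\frac{\bigl|\mm\bigl[\tau\bigl(e\,(r(k,h_b)-\tfrac12\one)\bigr)\bigr]\bigr|}{1+\tau(e)},$$
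where $e$ runs over the projections of finite trace. By \eqref{inv} and \eqref{equiv}, the defect is unchanged if $k$ and all the $h_b$ are inverted, or are moved by the same congruence. We show that there are elements of arbitrarily small defect, and that they accumulate at a single point.

\subsection{Convergence of elements of small defect}

We start with the trace inequality which takes the place of convexity.

\begin{lm}\label{comp}
Let $p,h\in\cQ$ and $\lambda>0$. If the projection $e=\chi_{(\lambda,\infty)}(p)$ has finite trace, then
$$\tau(e\,r(p,h))\le\tau(e\,r(\lambda\one,h)).$$
\end{lm}

\begin{proof}
Dividing $p$ and $h$ by $\lambda$, we may assume that $\lambda=1$. We may also assume that $e\ne0$. Put $y=(\one-e)+h^{-1}\in\cQ$. The operator $ey^{-1}e$ is positive and injective on the range of $e$. Hence it has an inverse $g$ in $eSe=S(e\cM e)$.

Let $c\in eSe$ be positive. Compressing the identity $(y+c)^{-1}=y^{-1}-y^{-1}c(y+c)^{-1}$ by $e$ gives
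\begin{equation}\label{short}
e(y+c)^{-1}e=(g+c)^{-1},
\end{equation}
where the inverse on the right is taken in $eSe$. For $c=e$ this reads $e\,r(\one,h)\,e=(e+g)^{-1}$.

Next, $p^{-1}\ge ep^{-1}+(\one-e)$, and therefore
$$r(p,h)=p^{-1/2}(p^{-1}+h^{-1})^{-1}p^{-1/2}\le p^{-1/2}(y+ep^{-1})^{-1}p^{-1/2}.$$
Applying \eqref{short} with $c=ep^{-1}$, we obtain
$$e\,r(p,h)\,e\le(e+p^{1/2}gp^{1/2})^{-1}.$$
In $eSe$ the operator $p^{1/2}gp^{1/2}$ is unitarily equivalent to $g^{1/2}pg^{1/2}$, and $g^{1/2}pg^{1/2}\ge g$ because $ep\ge e$. Hence $\tau(e\,r(p,h))\le\tau((e+g)^{-1})=\tau(e\,r(\one,h))$.
\end{proof}

\begin{prop}\label{conv}
Let $k_n\in\cP$ and $\Delta(k_n)\to0$. Then $k_n$ converges in measure to an element $c\in\cP$ which does not depend on the sequence. Moreover:
\begin{itemize}
\item[(i)] if $1<\lambda<\lambda'$, then $d(\lambda';c^{\pm1})\le\dfrac{2(\lambda'+\lambda)}{\lambda'-\lambda}\,D(\lambda)$;
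\item[(ii)] if $\lambda>1$, $t\ge0$ and $\mm\{b:D_b(\lambda)>t\}\le\frac18$, then $d(3\lambda;c^{\pm1})\le8t$.
\end{itemize}
\end{prop}

\begin{proof}
Let $k\in\cP$ and $1<\lambda<\lambda'$. Put $e=\chi_{(\lambda',\infty)}(k)$ and $s=\tau(e)<\infty$. We have
$$r(\lambda'\one,h_b)=h_b(h_b+\lambda'\one)^{-1}\le\frac{\lambda}{\lambda+\lambda'}\one+\chi_{(\lambda,\infty)}(h_b).$$
So Lemma~\ref{comp} and the definition of the defect give
$$\frac s2-\Delta(k)(1+s)\le\mm[\tau(e\,r(k,h_b))]\le\frac{\lambda s}{\lambda+\lambda'}+\mm[\min\{s,D_b(\lambda)\}].$$
In other words,
\begin{equation}\label{tail}
\Bigl(\frac{\lambda'-\lambda}{2(\lambda'+\lambda)}-\Delta(k)\Bigr)s\le\Delta(k)+\mm[\min\{s,D_b(\lambda)\}]
\end{equation}
for $s=d(\lambda';k)$. By \eqref{inv}, the same holds for $s=d(\lambda';k^{-1})$.

In particular, $d(3\lambda;k_n^{\pm1})\le8\Delta(k_n)+8D(\lambda)$ as soon as $\Delta(k_n)\le\frac18$. Thus the set $\{k_n^{\pm1}\}$ is bounded. Consequently, so is the set of all $x(k_n,h_b)^{\pm1}$.

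Fix $\varepsilon,\eta\in(0,1]$. Choose $\Lambda\ge1$ such that, for all $n$ and $b$, the spectral projection of $x(k_n,h_b)$ for the complement of $[\Lambda^{-1},\Lambda]$ has trace at most $\varepsilon$. Given $n$ and $j$, put
$$p=k_n^{-1/2}k_jk_n^{-1/2},\qquad h_b'=k_n^{-1/2}h_bk_n^{-1/2},\qquad e=\chi_{(1+\eta,\infty)}(p).$$
Then $p\in\cP$, so $\tau(e)<\infty$. With $x=x(k_n,h_b)=(h_b')^{-1}$ we have
$$r(\one,h_b')-r((1+\eta)\one,h_b')=\frac{\eta x}{(\one+x)(\one+(1+\eta)x)}\ge\frac{\eta}{8\Lambda}\chi_{[\Lambda^{-1},\Lambda]}(x).$$
By Lemma~\ref{comp} it follows that
$$\frac{\eta}{8\Lambda}(\tau(e)-\varepsilon)\le\tau\bigl(e\,(r(\one,h_b')-r(p,h_b'))\bigr).$$
The defects of $\one$ and $p$ with respect to the family $(h_b')$ are $\Delta(k_n)$ and $\Delta(k_j)$. Applying $\mm$, we get
$$\frac{\eta}{8\Lambda}(\tau(e)-\varepsilon)\le(\Delta(k_n)+\Delta(k_j))(1+\tau(e)).$$
Hence $d(1+\eta;p)=\tau(e)\le2\varepsilon$ for all large $n$ and $j$.

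The operator $p^{-1}$ is unitarily equivalent to $k_j^{-1/2}k_nk_j^{-1/2}$. Interchanging $n$ and $j$, we find that also $d(1+\eta;p^{-1})\le2\varepsilon$. Thus $p\to\one$ in measure as $n,j\to\infty$. Since $\{k_n^{\pm1}\}$ is bounded, both
$$k_j-k_n=k_n^{1/2}(p-\one)k_n^{1/2}\quad\text{and}\quad k_n^{-1}-k_j^{-1}=k_n^{-1}(k_j-k_n)k_j^{-1}$$
tend to zero. So $k_n\to c$ and $k_n^{-1}\to c^{-1}$ for some $c\in\cP$. Interlacing two sequences shows that $c$ does not depend on the sequence.

Finally, (i) and (ii) follow from \eqref{tail} and the lower semicontinuity of $d$. For (ii), take $\lambda'=3\lambda$ and note that $\mm[\min\{s,D_b(\lambda)\}]\le t+s/8$.
\end{proof}

\subsection{Truncated potentials}

We need a standard Taylor estimate. Let $\varphi$ be a smooth compactly supported function on $\mathbb R$. Let $a,c\in\cM$ be self-adjoint, with $c$ of finite rank. Then
\begin{equation}\label{taylor}
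\bigl|\tau(\varphi(a+c)-\varphi(a))-\tau(\varphi'(a)c)\bigr|\le C_\varphi\,\tau(c^2).
\end{equation}
Indeed, the formula $e^{is(a+c)}-e^{isa}=i\int_0^se^{iv(a+c)}c\,e^{i(s-v)a}\,dv$ first gives $\|e^{iv(a+c)}-e^{iva}\|_2\le|v|\,\|c\|_2$. A second application gives
$$\bigl|\tau(e^{is(a+c)}-e^{isa})-is\,\tau(ce^{isa})\bigr|\le\tfrac12s^2\|c\|_2^2.$$
It remains to integrate against the Fourier transform of $\varphi$.

\begin{prop}\label{pot}
For every $\varepsilon\in(0,\frac14)$ there are a function $\varphi:[0,1]\to[0,\infty)$ and a number $\kappa>0$ with the following properties. The potential
$$\Phi(k)=\mm\bigl[\tau\bigl(\varphi(r(k,h_b))\bigr)\bigr]$$
is well defined and finite on $\cP$, and $\Phi(k)\le\inf_{\cP}\Phi+\kappa$ implies $\Delta(k)\le2\varepsilon$.
\end{prop}

\begin{proof}
For an integer $n\ge8$ put $I_n=[\frac1n,1-\frac1n]$. Choose a smooth function $\vartheta:[0,1]\to[0,1]$ such that
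\begin{itemize}
\item $\vartheta(u)=1$ if $u\in I_n$ and $|u-\frac12|\ge\varepsilon$;
\item $\vartheta(u)=0$ if $u\notin I_{2n}$ or $|u-\frac12|\le\varepsilon/2$.
\end{itemize}
Define
$$\varphi(u)=\int_{1/2}^u\vartheta(v)\frac{2v-1}{v(1-v)}\,dv.$$
Without the factor $\vartheta$, the integral equals $L(u)=-\log(4u(1-u))$. Therefore
\begin{equation}\label{phi}
0\le\varphi\le\min\{L,\log n\},\qquad \varphi\ge L(\tfrac1n)-L(\tfrac34)\ge\log n-2\ \text{ outside }I_n.
\end{equation}
The function $\varphi$ is constant near $0$ and near $1$, so it extends to a smooth compactly supported function on $\mathbb R$.

For fixed $k\in\cP$ the set $\{x(k,h_b)-\one\}$ is tight. Hence so is $\{r(k,h_b)-\frac12\one\}$. Since $\varphi$ vanishes near $\frac12$, the function $b\mapsto\tau(\varphi(r(k,h_b)))$ is bounded, and $\Phi(k)$ is well defined.

We now choose $n$. Write $r_b=r(\one,h_b)$. For every integer $l\ge8$, \eqref{phi} gives
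$$\Phi(\one)\le L(\tfrac1l)\,\sup_bd(\tfrac\varepsilon2;r_b-\tfrac12\one)+\log n\cdot\sup_b\tau\bigl(\chi_{[0,1]\setminus I_l}(r_b)\bigr).$$
The first term is finite and does not depend on $n$. The last supremum tends to zero as $l\to\infty$. Hence $\Phi(\one)=o(\log n)$, and we fix $n$ with $\Phi(\one)+1\le\varepsilon(\log n-2)$. By \eqref{phi}, every $k$ with $\Phi(k)\le\inf\Phi+1$ then satisfies
\begin{equation}\label{far}
\mm\bigl[\tau\bigl(\chi_{[0,1]\setminus I_n}(r(k,h_b))\bigr)\bigr]\le\varepsilon.
\end{equation}

Next we vary $k$. Let $e$ be a projection of finite trace, let $|s|\le\frac12$, and put $k_s=k^{1/2}(\one+se)^{-1}k^{1/2}\in\cP$. Write $x=x(k,h_b)$ and $r=r(k,h_b)$. By \eqref{equiv}, $r(k_s,h_b)$ is unitarily equivalent to
$$r_s=(\one+se)^{1/2}(\one+x+se)^{-1}(\one+se)^{1/2}.$$
We have $\|(\one+x+se)^{-1}\|\le2$ and
$$(\one+x+se)^{-1}=r-s\,rer+s^2\,rere(\one+x+se)^{-1}.$$
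It follows that
$$r_s=r+s\bigl(\tfrac12(er+re)-rer\bigr)+\rho_s,$$
where $\rho_s$ has norm at most $C_0s^2$ and rank at most $C_0\tau(e)$, with an absolute constant $C_0$. Put
$$G(u)=\varphi'(u)u(1-u)=\vartheta(u)(2u-1).$$
Applying \eqref{taylor} and then $\mm$, we obtain
$$\Phi(k_s)\le\Phi(k)+s\,\mm[\tau(e\,G(r(k,h_b)))]+Cs^2\tau(e),$$
where $C>0$ depends only on $\varphi$.

Let $s_0=\min\{\frac12,\varepsilon/C\}$ and $\kappa=s_0\varepsilon$. Suppose that $\Phi(k)\le\inf\Phi+\kappa$. Taking $s=\pm s_0$ gives
$$\bigl|\mm[\tau(e\,G(r(k,h_b)))]\bigr|\le\varepsilon+\varepsilon\tau(e).$$
Finally, $|G(u)-(2u-1)|\le2\varepsilon+\chi_{[0,1]\setminus I_n}(u)$. Together with \eqref{far} this yields
$$\bigl|\mm[\tau(e\,(2r(k,h_b)-\one))]\bigr|\le2\varepsilon+3\varepsilon\tau(e).$$
Thus $\Delta(k)\le2\varepsilon$.
\end{proof}

Propositions~\ref{conv} and~\ref{pot} justify the following definition.

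\begin{defn}
The \emph{centre} of $(h_b)$ with respect to $\mm$ is the common limit of all sequences $k_n\in\cP$ with $\Delta(k_n)\to0$.
\end{defn}

Since congruences are continuous and preserve the defect, the centre of $(\gamma(h_b))$ is the image under $\gamma$ of the centre of $(h_b)$.

\section{Unitarization of groups bounded in measure}\label{sec4}

In this section we prove the multiplicative fixed point theorem. It will be important later that the mean in its statement does not depend on the family of operators.

\begin{thm}\label{cone}
Let a nonempty set $\Sigma$ index a collection of maps $b\mapsto\sigma b$ of a nonempty set $B$ into itself. There is a mean $\mm$ on $B$ with the following property. Let $(h_b)_{b\in B}$ be a tight family in any semifinite von Neumann algebra, and let $\gamma_\sigma$ be congruences with $h_{\sigma b}=\gamma_\sigma(h_b)$ for all $\sigma$ and $b$. Then some $k\in\cP$ is fixed by all the $\gamma_\sigma$ and satisfies
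\begin{equation}\label{quant}
\mm\{b:D_b(\lambda)>t\}\le\tfrac1{10}\quad\Longrightarrow\quad d(9\lambda;k^{\pm1})\le64t
\end{equation}
for all $\lambda>1$ and $t\ge0$.
\end{thm}

\begin{proof}
Let $F\subset\Sigma$ be finite and nonempty. By the Markov--Kakutani theorem there is a mean $\mm_F$ on $B$ such that
$$\mm_F[f(b)]=\frac1{|F|}\sum_{\sigma\in F}\mm_F[f(\sigma b)],\qquad f\in\ell_\infty(B).$$
Fix an ultrafilter $\omega$ on the set of all such $F$ which contains $\{F:\sigma\in F\}$ for every $\sigma$. Put $\mm=\lim_\omega\mm_F$, the limit being taken in the weak$^*$ topology.

Let $c_F$ be the centre of $(h_b)$ with respect to $\mm_F$. We claim that $\gamma_\sigma(c_F)=c_F$ for $\sigma\in F$. Given $\varepsilon$, take $\Phi$ and $\kappa$ from Proposition~\ref{pot} for the mean $\mm_F$. By \eqref{equiv} and the choice of $\mm_F$,
$$\Phi(k)=\frac1{|F|}\sum_{\sigma\in F}\mm_F\bigl[\tau\bigl(\varphi(r(k,\gamma_\sigma(h_b)))\bigr)\bigr]=\frac1{|F|}\sum_{\sigma\in F}\Phi(\gamma_\sigma^{-1}(k)).$$
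If $\Phi(k)\le\inf\Phi+\kappa/|F|$, then it follows that $\Phi(\gamma_\sigma^{-1}(k))\le\inf\Phi+\kappa$ for each $\sigma\in F$. So $k$ and all the $\gamma_\sigma^{-1}(k)$ have defect at most $2\varepsilon$. Letting $\varepsilon\to0$, we obtain a sequence $k_n$ such that $k_n\to c_F$ and $\gamma_\sigma^{-1}(k_n)\to c_F$. This proves the claim.

By Proposition~\ref{conv}(i), the elements $c_F$ form a tight family indexed by $F$. Let $k$ be its centre with respect to the mean $\lim_\omega$. For each $\sigma$, the families $(c_F)$ and $(\gamma_\sigma(c_F))$ agree on a set belonging to $\omega$. They therefore define the same defect and have the same centre. Hence $\gamma_\sigma(k)=k$.

Suppose that $\mm\{b:D_b(\lambda)>t\}\le\frac1{10}$. Then $\mm_F\{b:D_b(\lambda)>t\}\le\frac18$ for all $F$ in a set belonging to $\omega$. For these $F$, Proposition~\ref{conv}(ii) gives $d(3\lambda;c_F^{\pm1})\le8t$. Applying the same statement to the family $(c_F)$, we get $d(9\lambda;k^{\pm1})\le64t$.
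\end{proof}

\begin{thm}\label{unit}
Let $G$ be a group of invertible elements of $S$ such that the set $\{gg^*-\one:g\in G\}$ is tight. Then there is $k\in\cP$ such that $k^{-1/2}gk^{1/2}$ is unitary for every $g\in G$.

In particular, if $\tau(\one)<\infty$, then a group of invertible elements of $S(\cM)$ is similar in $S(\cM)$ to a group of unitaries if and only if it is bounded in measure.
\end{thm}

\begin{proof}
Put $h_g=gg^*$. Since $h_g^{-1}$ is unitarily equivalent to $h_{g^{-1}}$, the family $(h_g)$ is tight. Let $G$ act on itself by left translation, and apply Theorem~\ref{cone} with $\gamma_g(k)=gkg^*$. We obtain $k\in\cP$ with $gkg^*=k$ for all $g$. So the invertible operator $k^{-1/2}gk^{1/2}$ is unitary. The converse in the last assertion is clear.
\end{proof}

\begin{rem}
For an infinite trace, tightness cannot be weakened to boundedness. In $B(H)$ the bounded sets are the norm bounded ones, and free groups have uniformly bounded representations which are not unitarizable.
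\end{rem}

\section{Fixed points of affine isometries}\label{sec5}

By an \emph{affine isometry} of $S$ we mean a map
$$T(x)=u\alpha(x)v+c,$$
where $u,v\in\cM$ are unitaries, $\alpha$ is a trace-preserving $*$-automorphism and $c\in S$.

Fix a nonempty tight set $B\subset S$. Let $\Sigma$ be the set of all affine isometries $T$ with $T(B)\subset B$, and let $\mm$ be the mean on $B$ provided by Theorem~\ref{cone}. Note that $c\in S_0$ for every $T\in\Sigma$. We first find a fixed point which is controlled at one prescribed scale. Put $K=36^2$.

\begin{lm}\label{scale}
For every $\lambda>0$ there is $\xi_\lambda\in S_0$, fixed by all $T\in\Sigma$, such that for all $t\ge0$
$$\mm\{x\in B:d(\lambda;x)>t\}\le\tfrac1{10}\quad\Longrightarrow\quad d(K\lambda;\xi_\lambda)\le128t.$$
\end{lm}

\begin{proof}
We work in $M_2(\cM)$ with the trace $\mathrm{Tr}\otimes\tau$. For $x\in S_0$ put
$$n_x=\begin{pmatrix}\one&\lambda^{-1}x\\0&\one\end{pmatrix},\qquad h_x=n_xn_x^*.$$
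Since $n_x^{-1}=n_{-x}$, the family $(h_x)_{x\in B}$ is tight. By \eqref{dist}, $d(4;h_x^{\pm1})\le d(\lambda;x)$.

For $T\in\Sigma$ as above, put $a=n_c\,\mathrm{diag}(u,v^*)$ and $\gamma_T(k)=a\alpha(k)a^*$, where $\alpha$ acts entrywise. Then $a\alpha(n_x)=n_{T(x)}\mathrm{diag}(u,v^*)$, and so $\gamma_T(h_x)=h_{T(x)}$. Let $k=(k_{ij})$ be the fixed point given by Theorem~\ref{cone}. The equality $\gamma_T(k)=k$ implies
\begin{equation}\label{entries}
k_{22}=v^*\alpha(k_{22})v,\qquad k_{12}=u\alpha(k_{12})v+\lambda^{-1}c\,k_{22}.
\end{equation}

For $\varepsilon>0$, the projections $\mathrm{diag}(0,\chi_{[0,\varepsilon)}(k_{22}))$ and $\chi_{[\varepsilon,\infty)}(k)$ have zero infimum. Hence $\tau(\chi_{[0,\varepsilon)}(k_{22}))\le d(\varepsilon^{-1};k^{-1})$. Thus $k_{22}$ is invertible in $S$, and $d(s;k_{22}^{-1})\le d(s;k^{-1})$ for all $s>0$.

Put $\xi_\lambda=\lambda k_{12}k_{22}^{-1}$. It lies in $S_0$ because $k_{12}$ does, and \eqref{entries} gives $T(\xi_\lambda)=\xi_\lambda$. Under the hypothesis on $t$, \eqref{quant} yields $d(36;k^{\pm1})\le64t$. Therefore
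$$d(K\lambda;\xi_\lambda)\le d(36;k_{12})+d(36;k_{22}^{-1})\le128t.\qedhere$$
\end{proof}

We now combine the points $\xi_\lambda$ into a single one.

\begin{thm}\label{main}
Let $B\subset S$ be a nonempty tight set. Then the affine isometries which map $B$ into itself have a common fixed point in $S_0$.

More precisely, there is a mean $\mm$ on $B$ with the following property. If $f:(0,\infty)\to(0,\infty)$ is nonincreasing and
\begin{equation}\label{major}
\mm\{x\in B:\mu(t;x)>f(t)\}\le\tfrac1{10}\qquad\text{for every }t>0,
\end{equation}
then the common fixed point $\xi\in S_0$ can be chosen so that
$$\mu(2^{10}t;\xi)\le2^{14}f(t),\qquad t>0.$$
\end{thm}

\begin{proof}
The first assertion is contained in Lemma~\ref{scale}. For the second, given $i\in\mathbb Z$, let $\lambda_i$ be the least integer power of $2$ with $\lambda_i\ge f(2^i)$, and put $\eta_i=\xi_{\lambda_i}$. The sequence $(\lambda_i)$ is nonincreasing. By \eqref{major} and Lemma~\ref{scale},
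$$d(K\lambda_i;\eta_i)\le2^{i+7}.$$

Put $z_i=\eta_i-\eta_{i+1}$. Then $d(2K\lambda_i;z_i)\le3\cdot2^{i+7}$, and $z_i=0$ whenever $\lambda_i=\lambda_{i+1}$. Write
$$z_i=z_i'+z_i'',\qquad z_i'=z_i\,\chi_{[0,2K\lambda_i]}(|z_i|).$$
Thus $\|z_i'\|\le2K\lambda_i$, and $z_i''$ has rank at most $3\cdot2^{i+7}$.

Let $T\in\Sigma$. As a difference of two fixed points, $z_i$ satisfies $u\alpha(z_i)v=z_i$. Hence $v^*\alpha(|z_i|)v=|z_i|$. It follows that $z_i'$ and $z_i''$ are also fixed by the linear part of $T$.

Fix $j\in\mathbb Z$. The indices $i$ with $z_i\ne0$ have distinct values of $\lambda_i$. So the series $\sum_{i\ge j}z_i'$ converges in norm, and its sum has norm at most $4K\lambda_j$. The series $\sum_{i<j}z_i''$ converges in measure, and its sum has rank at most $3\cdot2^{j+7}$. Consequently,
$$\xi=\eta_j-\sum_{i\ge j}z_i'+\sum_{i<j}z_i''$$
belongs to $S_0$, is fixed by $\Sigma$, and satisfies
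$$d(5K\lambda_j;\xi)\le2^{j+9}.$$
Since $\eta_{j+1}=\eta_j-z_j'-z_j''$, the element $\xi$ does not depend on $j$.

Given $t>0$, choose $j$ with $t\le2^j<2t$. Then $\lambda_j\le2f(t)$, and so $\mu(2^{10}t;\xi)\le10Kf(t)\le2^{14}f(t)$.
\end{proof}

The following is the noncommutative form of the Moore--Schmidt theorem.

\begin{cor}
Let a group $G$ act on $\cM$ by trace-preserving automorphisms $\alpha_g$, and let $c:G\to S$ satisfy $c(gh)=c(g)+\alpha_g(c(h))$. If $c(G)$ is tight, then $c(g)=\xi-\alpha_g(\xi)$ for some $\xi\in S_0$ and all $g\in G$.
\end{cor}

\begin{proof}
The maps $x\mapsto\alpha_g(x)+c(g)$ preserve $c(G)$.
\end{proof}

\section{Derivations with values in $S(\cM)$ and in symmetric spaces}\label{sec6}

Let $\cA\subset\cM$ be the linear span of a group $\mathcal U$ of unitaries, and let $\delta:\cA\to S$ be a derivation. Put
\begin{equation}\label{orbit}
B=\{\delta(u)u^*:u\in\mathcal U\},\qquad T_u(x)=uxu^*+\delta(u)u^*.
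\end{equation}
By the Leibniz rule, $T_u(\delta(w)w^*)=\delta(uw)(uw)^*$, so each $T_u$ preserves $B$. An element $\xi$ is fixed by all the $T_u$ if and only if $\delta=\ad_\xi$.

These remarks apply to every $C^*$-subalgebra $\cA$ containing $\one$. If $\one\notin\cA$, we first extend $\delta$ to $\cA+\mathbb C\one$ by setting $\delta(\one)=0$.

\subsection{Derivations into the Murray--von Neumann algebra}

\begin{thm}\label{der0}
Let $\tau(\one)<\infty$, and let $\cA\subset\cM$ be the linear span of a group $\mathcal U$ of unitaries. A derivation $\delta:\cA\to S(\cM)$ is spatial if and only if $\delta(\mathcal U)$ is bounded in measure.

In particular, a derivation from a $C^*$-subalgebra of $\cM$ into $S(\cM)$ is spatial if and only if it is continuous from the norm topology to the measure topology.
\end{thm}

\begin{proof}
If $\delta(\mathcal U)$ is bounded, apply Theorem~\ref{main} to \eqref{orbit}. A continuous linear map sends norm bounded sets to bounded sets. Conversely, $\ad_\xi$ is continuous for every $\xi\in S(\cM)$.
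\end{proof}

In type II$_1$ every derivation of $S(\cM)$ is inner \cite{BKS22}. Combining this with Theorem~\ref{der0}, we obtain the general criterion behind the non-extendable derivations of \cite{BKS20}.

\begin{cor}
Let $\cM$ be of type II$_1$ with $\tau(\one)<\infty$. A derivation from a $C^*$-subalgebra of $\cM$ into $S(\cM)$ extends to a derivation of $S(\cM)$ if and only if it is continuous.
\end{cor}

\begin{rem}\label{remPV}
Let $\tau(\one)<\infty$, and let $\delta:\cM\to S(\cM\bar\otimes\cM^{op})$ be a continuous derivation for the action $x\cdot\xi\cdot y=(x\otimes y^{op})\xi$. For unitary $u$, the map $\xi\mapsto u\cdot\xi\cdot u^*+\delta(u)\cdot u^*$ is an affine isometry. These maps preserve the bounded set $\{\delta(u)\cdot u^*\}$. So Theorem~\ref{main} shows that $\delta$ is spatial, which is the theorem of \cite{PV}.
\end{rem}

\subsection{Derivations into symmetric quasi-Banach spaces}

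A \emph{symmetric space} is a nonzero quasi-Banach space $E$ of measurable functions on $(0,\infty)$ such that $g\in E$ and $\mu(f)\le\mu(g)$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. Such a space contains every $\chi_{(0,t)}$ and is invariant under dilations. The space
$$E(\cM,\tau)=\{x\in S:\mu(x)\in E\},\qquad\|x\|_E=\|\mu(x)\|_E,$$
is a quasi-Banach $\cM$-bimodule \cite{Suk}, continuously embedded in $S$. If $\chi_{(0,\infty)}\notin E$, it consists of $\tau$-compact operators.

The space $E$ has the \emph{Levi property} if the pointwise supremum of every norm bounded increasing sequence of nonnegative functions in $E$ belongs to $E$. It is \emph{$p$-convex} if there is a constant $C_p$ such that
$$\Bigl\|\Bigl(\sum_i|f_i|^p\Bigr)^{1/p}\Bigr\|_E\le C_p\Bigl(\sum_i\|f_i\|_E^p\Bigr)^{1/p}$$
for all finite families. Every Banach symmetric space is $1$-convex.

The next lemma is Ringrose's theorem \cite{Ring}. We repeat his argument to show that it does not use local convexity.

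\begin{lm}\label{ringrose}
Every derivation $\delta$ from a $C^*$-subalgebra $\cA\subset\cM$ into $E(\cM,\tau)$ is bounded.
\end{lm}

\begin{proof}
We may assume that $\one\in\cA$. Let $J$ be the set of $a\in\cA$ for which the map $x\mapsto\delta(ax)$ is bounded. Equivalently, $x\mapsto a\delta(x)$ is bounded. These two descriptions show that $J$ is a two-sided ideal, and it is closed by the uniform boundedness principle. By the Cohen--Varopoulos factorization theorem, every null sequence in $J$ has the form $ay_n$ with $a\in J$ and $y_n\to0$. Hence $\delta|_J$ is bounded, and it suffices to show that $\cA/J$ is finite-dimensional.

Otherwise $\cA/J$ contains a self-adjoint element with infinite spectrum. Functional calculus applied to a self-adjoint lift gives positive contractions $b_n\in\cA$ with $b_nb_l=0$ for $n\ne l$ and $b_n^2\notin J$. Choose $x_n$ with $\|x_n\|\le2^{-n}$ and $\|\delta(b_n^2x_n)\|_E\ge n(1+\|\delta(b_n)\|_E)$. For $x=\sum_nb_nx_n$ we have
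$$\delta(b_n^2x_n)=\delta(b_nx)=\delta(b_n)x+b_n\delta(x).$$
The quasi-norm of the right-hand side is at most a constant multiple of $1+\|\delta(b_n)\|_E$. This is a contradiction.
\end{proof}

\begin{thm}\label{derE}
Let $E$ be a symmetric space which is $p$-convex for some $p>0$, and assume that $\chi_{(0,\infty)}\notin E$. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ has the Levi property.
\item[(ii)] For every semifinite $(\cM,\tau)$ and every $C^*$-subalgebra $\cA\subset\cM$, each derivation $\delta:\cA\to E(\cM,\tau)$ has the form $\ad_\xi$ with $\xi\in E(\cM,\tau)$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $B$ be the set \eqref{orbit}. By Lemma~\ref{ringrose}, $R=\sup_{x\in B}\|x\|_E$ is finite. Hence $\mu(t;x)\le R/\|\chi_{(0,t)}\|_E$ for $x\in B$. By (i) and the assumption on $E$, we have $\|\chi_{(0,t)}\|_E\to\infty$ as $t\to\infty$. So $B$ is tight.

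Let $\mm$ be the mean given by Theorem~\ref{main}, and put
$$g(t)=\mm[\mu(t;x)^p]^{1/p},\qquad t>0.$$
This function is finite and nonincreasing. We claim that $g\in E$. For $n\ge1$ put $t_j=j2^{-n}$, $0\le j\le n2^n$, and
$$g_n=\sum_{j\ge1}g(t_j)\chi_{(t_{j-1},t_j]}.$$
Then $g_n$ increases to $g$ almost everywhere. The vector $(g(t_j)^p)_{j\ge1}$ lies in the closed convex hull of the vectors $(\mu(t_j;x)^p)_{j\ge1}$, $x\in B$. So there are finitely many $x_i\in B$ and weights $a_i\ge0$ with $\sum_ia_i=1$ such that
$$g_n^p\le2\sum_ia_i\,\mu(x_i)^p.$$
By $p$-convexity, $\|g_n\|_E\le2^{1/p}C_pR$. The claim now follows from (i).

Choose $\varepsilon_n>0$ so small that $g_0=\sum_n\varepsilon_n\chi_{(0,n)}$ belongs to $E$, and put $f=10^{1/p}g+g_0$. Then $f\in E$ is strictly positive and nonincreasing. By Markov's inequality it satisfies \eqref{major}. Theorem~\ref{main} gives $\xi$ with $\delta=\ad_\xi$ and $\mu(t;\xi)\le2^{14}f(2^{-10}t)$. Since $E$ is invariant under dilations, $\xi\in E(\cM,\tau)$.

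(ii)$\Rightarrow$(i). Suppose that $0\le f_n\uparrow f$, that $\sup_n\|f_n\|_E=R<\infty$, and that $f\notin E$. Since $\mu(t;f)\le R/\|\chi_{(0,t)}\|_E$, the function $f$ is measurable with respect to the Lebesgue trace. Extend $f$ by zero to $\mathbb R$, and embed $L_\infty(\mathbb R)$ in a II$_\infty$ factor $\cM$ so that the trace is preserved. Let $e_n$ be the indicator of
$$[-n,0]\cup\{s\in(0,n]:\ f(s)\le\min\{n,2f_n(s)\}\}.$$
Then $e_n\uparrow\one$ and $\|fe_n\|_E\le2R$.

Let $\cA$ be the norm closure of $\bigcup_ne_n\cM e_n$. For $a\in e_n\cM e_n$ we have $\ad_f(a)=\ad_{fe_n}(a)$. Hence $\|\ad_f(a)\|_E\le C\|a\|$ with $C$ independent of $n$. By completeness, $\ad_f$ maps $\cA$ into $E(\cM,\tau)$.

By (ii), there is $\xi\in E(\cM,\tau)$ such that $f-\xi$ commutes with every $e_n\cM e_n$. As $\cM$ is a factor, $\xi=f-\lambda\one$ for some scalar $\lambda$. On the negative half-line $|\xi|=|\lambda|$, and $\chi_{(0,\infty)}\notin E$ forces $\lambda=0$. Thus $f\in E$, a contradiction.
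\end{proof}

\begin{rem}
Theorem~\ref{main} also applies to spaces without a quasi-norm. For example, let $\tau(\one)<\infty$, and suppose that $\tau(\log(\one+|\delta(u)|))$ is bounded on $\mathcal U$. Put $g(t)=\mm[\log(1+\mu(t;x))]$. The step functions used above show that $g$ is integrable, and $f=e^{10g+1}-1$ satisfies \eqref{major}. Hence $\delta=\ad_\xi$ with $\tau(\log(\one+|\xi|))<\infty$.
\end{rem}

\end{document}
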